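# Uniqueness and stability for the attractive plasma–charge system in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprino, Marchioro, Miot and Pulvirenti constructed global solutions of the two-dimensional Vlasov–Poisson system coupled to $N$ moving point charges of the opposite sign, and left uniqueness open. We prove uniqueness for their whole class of initial data and for every $N$. It holds among distributional solutions that are not assumed to be Lagrangian. We also prove Hölder dependence on the data and remove the logarithmic singularity from their density bound. No smallness, symmetry, continuity of the data, or vacuum around the charges is required.

## 1. The problem and the result

Let $K(x)=x/|x|^2$ on $\mathbb R^2$, with $K(0)=0$. We study

$$
\begin{aligned}
&\partial_t f+v\cdot\nabla_xf+\Big(E-\sum_{j=1}^NK(x-\xi_j)\Big)\cdot\nabla_vf=0,\qquad E=K*\rho,\quad \rho=\int f\,dv,\\
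&\ddot\xi_j=-E(t,\xi_j)+\sum_{k\ne j}K(\xi_j-\xi_k).
\end{aligned}\tag{1}
$$

Write $|\xi|=\sum_j|\xi_j|$ and $r(t,x)=\min_j|x-\xi_j(t)|$. With $j$ the least index of a charge nearest to $x$, put

$$
h(t,x,v)=\tfrac12|v-\dot\xi_j(t)|^2+\ln|x-\xi_j(t)|,\qquad \Sigma_H(t)=\{(x,v):r>0,\ |h|\le H\}.
$$

For $H\ge1$, let $\mathcal D(H)$ be the set of data $(f_0,\xi(0),\dot\xi(0))$ such that

- $f_0\le H$ is a probability density vanishing outside $\Sigma_H(0)$;
- $|\xi(0)|+|\dot\xi(0)|\le H$, and $|\xi_j(0)-\xi_k(0)|\ge1/H$ for $j\ne k$.

The union of these sets is the class of data in [3]. For $N\ge2$ the support condition is written differently there, but it is equivalent up to the value of the constant. Near a charge the two conditions coincide, and away from the charges both say that $(x,v)$ is bounded.

A **weak solution** on $[0,T]$ consists of a narrowly continuous curve $f(t)$ of uniformly bounded probability densities and of curves $\xi_j\in W^{2,\infty}$ that never meet. We require that

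$$\sup_{t,x}\int\frac{\rho(t,x')}{|x-x'|}\,dx'<\infty$$

and that (1) holds in distributions. The displayed condition holds, for example, if $\rho\in L^\infty_tL^p_x$ for some $p>2$.

### Previous results

The best result I know of for (1) is the following.

**Theorem A** (Caprino–Marchioro–Miot–Pulvirenti [3, Theorems 1 and 3]). *For every datum in $\mathcal D(H)$ and every $T>0$, there is a solution of (1) on $[0,T]$ in which $f_0$ is transported along almost surely collision-free characteristics, and $\rho\le C(1+\ln_-r)$.*

Here $\ln_-r=\max(-\ln r,0)$. This solution is a weak solution in the above sense. Uniqueness is left unsolved in [3], and Wu's April 2026 account [13, §1.1] still lists the result as existence without uniqueness.

For repulsive charges, uniqueness is known when the plasma initially vanishes near the charges [2, 10]. The three-dimensional repulsive results allowing overlap [6, 7, 12] concern existence. Without point charges, one has the uniqueness criteria of Loeper [9] and Miot [11]. None of these results covers (1), where particles pass arbitrarily close to a force with gradient of size $r^{-2}$. Even for one fixed logarithmic centre, the flow extended through collisions is not differentiable [4].

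### What is new

For two solutions, let

$$\delta(t)=W_1\big(f(t),\tilde f(t)\big)+|\xi(t)-\tilde\xi(t)|+|\dot\xi(t)-\dot{\tilde\xi}(t)|,$$

where $W_1$ is the Wasserstein distance.

**Theorem 1.** *Let $N\ge1$, $H\ge1$ and $T>0$. There are $H'$, $C$ and $\alpha>0$, depending only on $N,H,T$, with the following properties.*

1. *Every datum in $\mathcal D(H)$ has exactly one weak solution on $[0,T]$.*
2. *Its state at each time belongs to $\mathcal D(H')$. Moreover $\xi\in C^2$ and $\|\rho(t)\|_\infty\le C$.*
3. *Any two such solutions satisfy $\sup_{t\le T}\delta(t)\le C\,\delta(0)^\alpha$.*

Existence is Theorem A. The main new assertions are uniqueness and stability. The density bound is an elementary consequence of the two-sided bound on $h$, and it shows that the bound in Theorem A is not optimal (compare [3, Remark 4]). I do not treat data on which $h$ is unbounded, or dimension three.

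### Method

Write $\ell(s)=\ln(1/s)$. Consider a particle that is now at distance $r$ from a charge and has passed it at distance $b$. We prove two matching estimates.

- The passage amplifies errors by at most $C\big(\ell(b)+r/(b\sqrt{\ell(b)})\big)$.
- At every point $x$, the velocities of particles that passed within distance $b$ occupy area at most $Cb\sqrt{\ell(b)}/r$.

Summing over dyadic values of $b$ costs one logarithm, and the kernel $\nabla K$ costs another. This leads to $D''\le CD\,\ell(D)^2$ for a suitable distance $D$ between two solutions, which is just enough for uniqueness.

Both estimates would fail to close if we lost further logarithms through the plasma field, which is only known to be log-Lipschitz. We avoid this by showing that, along a curve, $\nabla E$ is the time derivative of a bounded matrix plus a controlled remainder.

The relative energy comes from [2, 3], and the second-order Osgood argument from [3, 11]. Virial identities relative to a charge appear in [7, 10]. Gaining regularity by integration along trajectories is in the spirit of [5, 8].

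## 2. A priori bounds

We identify $\mathbb R^2$ with $\mathbb C$, so that $K(x)=1/\bar x$. The kernels $K_\sigma(x)=x/(|x|^2+\sigma^2)$ satisfy

$$
|\nabla K_\sigma(x)|\le\frac{C}{|x|^2+\sigma^2},\qquad \|K-K_\sigma\|_{L^1}=\pi^2\sigma,\qquad\|\partial_\sigma K_\sigma\|_{L^1}=\pi^2.\tag{2}
$$

For a bounded probability density $\rho$, the field $K*\rho$ is log-Lipschitz and $\|K*\rho\|_\infty\le C\|\rho\|_\infty^{1/2}$. For probability densities $\rho,\rho'\le A$, optimizing in $\sigma$ in (2) gives

$$\|K*(\rho-\rho')\|_\infty\le C_A\,W_1(\rho,\rho')^{1/3}.\tag{3}$$

On $\Sigma_A(t)$ we have $r\le e^A$ and $|v-\dot\xi_j|^2\le2A+2\ell(r)$. If $\phi$ is the argument of $v-\dot\xi_j$, then $dv=dh\,d\phi$. Hence

$$\big|\{v:(x,v)\in\Sigma_A(t)\}\big|\le4\pi A.\tag{4}$$

A **background** is a pair $(E,\xi)$, not necessarily solving (1), with $E$ bounded and Borel and $\xi\in W^{2,\infty}$. Its characteristics solve

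$$\dot X=V,\qquad \dot V=E(t,X)-\sum_jK(X-\xi_j).$$

They are considered only up to their first collision with a charge.

**Lemma 2.** *Suppose that on $[0,T]$ we have $|\xi|+|\dot\xi|\le A$, the charges are at least $1/A$ apart, and $\sup_x|E|+|\ddot\xi|\le\lambda(t)$. Then a characteristic that lies in $\Sigma_H$ at some time remains in $\Sigma_{H_1}$, where $H_1$ depends only on $N,A,H,T$ and $\int_0^T\lambda^2$.*

*Proof.* By translation and reversal of time we may start at time $0$. Let $r_1=1/(4A)$. Take a smooth cutoff $\chi$ equal to $1$ on $B_{r_1}$ and supported in $B_{2r_1}$. Put $y_j=x-\xi_j$ and

$$
U=\sum_j\chi(y_j)\dot\xi_j,\qquad h_*=\tfrac12|v-U|^2+\sum_j\ln|y_j|,\qquad \Pi=\sum_j\chi(y_j)\,y_j\cdot(v-\dot\xi_j).
$$

Bounds on $|h|$ and on $|h_*|$ are equivalent. Indeed, $h-h_*$ is bounded for $r\le r_1$, while for $r\ge r_1$ either bound amounts to a bound on $(x,v)$.

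Along a characteristic,

$$\dot h_*=(V-U)\cdot(E-\dot U)+\sum_jK(y_j)\cdot(U-\dot\xi_j).$$

The last sum is bounded, because $U=\dot\xi_j$ near $\xi_j$. Thus $|\dot h_*|\le C(1+|V|^2+\lambda^2)$.

We have $|V|^2\le C(1+|h_*|+\ln_-r)$, so $|\Pi|\le C(1+|h_*|)^{1/2}$. Where $r\le r_1$, differentiation gives $\dot\Pi\ge\frac12|V|^2-C(1+\lambda)$. Where $r\ge r_1$, we have $|\dot\Pi|+|V|^2\le C(1+|h_*|+\lambda)$. In both cases,

$$|V|^2\le2\dot\Pi+C(1+|h_*|+\lambda^2).$$

Therefore $m(t)=1+\sup_{s\le t}|h_*|$ satisfies $m(t)\le m(0)+C\sqrt{m(t)}+C\int_0^t(m+\lambda^2)$. By Young's and Gronwall's inequalities,

$$m(t)\le C\Big(m(0)+\int_0^t\lambda^2\Big),\qquad C=C(N,A,T).\tag{5}$$

This proves the lemma. ∎

**Proposition 3.** *Every weak solution with datum in $\mathcal D(H)$ satisfies assertion 2 of Theorem 1. For $f_0$-a.e. initial point, the characteristic is unique and collision-free, and $f(t)$ is the image of $f_0$ under the characteristic flow.*

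*Proof.* **Lagrangian structure.** In this step constants may depend on the solution. We use the superposition principle [1, Theorem 3.4]: if a narrowly continuous curve of probability measures solves $\partial_t\mu+\operatorname{div}(\mathbf b\mu)=0$ and $\iint|\mathbf b|/(1+|z|)\,d\mu_t\,dt<\infty$, then $\mu_t$ is the law at time $t$ of a random absolutely continuous integral curve of $\mathbf b$. Its hypothesis follows from the definition of weak solution.

By Lemma 2, almost every curve stays in a fixed $\Sigma_{H_1}$ before its first collision time $t_c$. Hence

$$
\mathbb E\int_0^{t_c\wedge T}\Big|\frac d{dt}\ln r\Big|\,dt\le\|f\|_\infty\int_0^T\!\!\int_{\Sigma_{H_1}(t)}\frac{|v|+C}{r}\,dx\,dv\,dt<\infty .
$$

So almost surely there is no collision, and $f(t)$ vanishes outside $\Sigma_{H_1}(t)$. By (4), $\rho$ is bounded and has bounded support. Thus $E$ is continuous in $(t,x)$ and log-Lipschitz in $x$, and $\xi\in C^2$.

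By Osgood's theorem, collision-free characteristics are unique. Each is the limit, as $\nu\to0$, of the characteristic of $(K_\nu*\rho,\xi)$ with the same initial point. These approximating flows are injective and preserve volume, so Fatou's lemma gives $f(t)\le H$.

**The charges.** From now on constants depend only on $N,H,T$. We argue as in [3]. Let $\mathcal K=\frac12\int|v|^2f+\frac12\sum_j|\dot\xi_j|^2$. The energy

$$
\mathcal K-\tfrac12\iint\ln|x-x'|\,\rho(x)\rho(x')+\sum_j\int\ln|x-\xi_j|\,\rho-\sum_{j<k}\ln|\xi_j-\xi_k|
$$

is conserved. Differentiation along characteristics is justified because $(1+|v|)f/r$ and $|v|f(x,v)\rho(x')/|x-x'|$ are integrable, uniformly in time. The initial energy is at most $C$.

Now use $\int\ln_-|x-\xi_j|\,\rho\le C\|\rho\|_2\le C\sqrt{\mathcal K}$, the inequality $\ln s\le s$, and $\int|x|\rho+|\xi|\le C+C\int_0^t\sqrt{\mathcal K}$. We obtain

$$\mathcal K+\sum_{j<k}\ln_-|\xi_j-\xi_k|\le C+C\sqrt{\mathcal K}+C\int_0^t\sqrt{\mathcal K}.$$

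Thus $|\xi|+|\dot\xi|\le C$, and the charges stay at least $1/C$ apart.

**The plasma.** Let $\mathcal H(t)$ be the $f_0$-essential supremum of $m(t)$. It is finite by the first step. The computation behind (4), applied to $h_*$, gives $\|\rho(t)\|_\infty\le4\pi H\mathcal H(t)$. We may therefore take $\lambda^2=C\mathcal H$ in (5). Gronwall's inequality gives $\mathcal H(T)\le C$. ∎

## 3. The plasma field along a curve

**Lemma 4.** *Let $(f,\xi)$ be as in Proposition 3, let $0<\sigma\le1$, and let $X$ be any $C^2$ curve. There is an absolutely continuous matrix function $M$ such that $|M|\le C$ and*

$$\big|\nabla(K_\sigma*\rho)(t,X)-\dot M\big|\le C\Big(1+|\ddot X|+\frac1{r(t,X)+\sigma}\Big)\quad\text{a.e.}$$

*The constant depends only on $N,H,T$.*

*Proof.* Put $\langle y\rangle=(|y|^2+\sigma^2)^{1/2}$. In complex notation,

$$\nabla K_\sigma(y)\,w=a_\sigma w+c_\sigma\bar w,\qquad a_\sigma=\frac{\sigma^2}{\langle y\rangle^4},\qquad c_\sigma=-\frac{y^2}{\langle y\rangle^4}.$$

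Since $\int a_\sigma=\pi$, the function $a_\sigma*\rho$ is bounded. To treat $c_\sigma*\rho$, define

$$\Delta=|w|^2+\langle y\rangle^2,\qquad k(y,w)=\frac{K_\sigma(y)\,w}{\Delta},$$

where the product is complex multiplication. Then

$$
c_\sigma-w\cdot\nabla_yk=\frac{c_\sigma\langle y\rangle^2-a_\sigma w^2}{\Delta}+\frac{2K_\sigma(y)\,w\,(w\cdot y)}{\Delta^2}.
$$

Consequently,

$$
|c_\sigma-w\cdot\nabla_yk|\le a_\sigma+\frac3\Delta,\qquad |k|\le\frac1{|y||w|},\qquad|\nabla_wk|\le\frac C{\langle y\rangle\Delta}.
$$

Take $y=X(t)-x'$ and $w=\dot X(t)-v'$, and set $n(t)=\int k(y,w)f(t,x',v')\,dx'dv'$. Both $f$ and $\rho$ are bounded, and $\rho$ is supported in a fixed ball $B$. Hence $|n|\le C$. Since $\Delta\ge|w|^{3/2}\langle y\rangle^{1/2}$, we also have

$$\int\frac{f}{\Delta}\,dv'\le C\langle y\rangle^{-1/2}.$$

Let $F=E-\sum_jK(\cdot-\xi_j)$. Differentiating along the characteristics of $f$ gives

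$$\dot n=\int\big[w\cdot\nabla_yk+(\ddot X-F(t,x'))\cdot\nabla_wk\big]f\,dx'dv'.$$

It follows that

$$
|(c_\sigma*\rho)(t,X)-\dot n|\le C+C\int_B\langle X-x'\rangle^{-3/2}\Big(1+|\ddot X|+\sum_j\frac1{|x'-\xi_j|}\Big)dx'.
$$

By scaling,

$$\int_{\mathbb R^2}\frac{dx'}{\langle X-x'\rangle^{3/2}|x'-\xi_j|}\le C\big(|X-\xi_j|+\sigma\big)^{-1/2}.$$

The real-linear map $M(t):J\mapsto n(t)\bar J$ therefore has the required properties. ∎

Call a background on $[0,t]$, $t\le1$, **$A$-regular** if the following hold.

- $\xi\in C^2$, and $E$ and $\nabla_xE$ are continuous.
- $|E|+|\xi|+|\dot\xi|+|\ddot\xi|\le A$, and the charges are at least $1/A$ apart.
- For each $C^2$ curve $X$ on a subinterval that avoids the charges, there is an absolutely continuous $M$ with

$$|M|\le A,\qquad|\nabla E(s,X)-\dot M|\le A\big(1+|\ddot X|+1/r(s,X)\big).\tag{6}$$

An **$A$-path** is a family $(E^\theta,\xi^\theta)$, $0\le\theta\le1$, of $A$-regular backgrounds with $\xi^\theta=\xi^0+\theta\zeta$, such that $E^\theta$, $\nabla_xE^\theta$ and $\partial_\theta E^\theta$ are jointly continuous. It comes with an integrable function $\epsilon$ satisfying

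$$\sup_\theta\|\partial_\theta E^\theta(s)\|_\infty+|\ddot\zeta(s)|\le\epsilon(s).$$

## 4. Close passages

In this section backgrounds are $A$-regular, and every characteristic considered lies in $\Sigma_A$ at some time. By Lemma 2, $|h|\le C$ along it. We write $b=\inf r$ along the characteristic, with $b=0$ in case of collision.

Near the charge $\xi_j$, put

$$y=X-\xi_j,\quad w=\dot y,\quad r=|y|,\quad u=|w|,\quad p=y\cdot w,\quad L=y\wedge w.$$

Then $p^2+L^2=r^2u^2$, and

$$\dot w=-\frac1{\bar y}+G(s,y),\qquad G=E(s,\xi_j+y)-\sum_{k\ne j}K(\xi_j+y-\xi_k)-\ddot\xi_j,\qquad |G|\le C.$$

If $r_0\le\min(e^{-1},1/(4A))$ is small enough, then for $r\le r_0$,

$$
\begin{gathered}
|u^2-2\ell(r)|\le C,\qquad 1\le\ell(r)\le u^2\le3\ell(r),\qquad ru^2\le1,\\
\dot p=u^2-1+y\cdot G\ge\ell(r),\qquad|\dot L|\le Cr,\qquad|\dot w|\le2/r.
\end{gathered}\tag{7}
$$

Call a characteristic **near** on an interval if $|X-\xi_j|\le r_0$ throughout that interval, for one $j$. Constants in estimates for near characteristics depend on $A,N$ but not on $r_0$. We fix $r_0$ in Lemma 7.

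Speeds are bounded in the annulus $r_0/2\le r\le r_0$. Choose $T_0\le1$ so small that this annulus cannot be crossed in time $T_0$, and assume $t\le T_0$. Then every characteristic on $[0,t]$ with $b<r_0/2$ is near.

### 4.1. Geometry of a passage

For a collision-free near characteristic on $[0,t]$, the function $r^2$ is strictly convex by (7). Let $s_0$ be its unique minimum point, so that $b=r(s_0)$. Put

$$q=\frac1{r^2u^2},\qquad\kappa=\frac1{b\,\ell(b)^{3/2}},\qquad\mu=\frac{\ell(b)}{\sqrt{\ell(r(0))\,\ell(r(t))}}.$$

**Lemma 5.** *We have*

$$r(s)^2\ge b^2+\ell(r(s))(s-s_0)^2,\tag{8}$$

$$\int_0^t|s-s_0|\,q\,ds\le2,\qquad\int_0^tq\,ds\le C\kappa,\qquad\exp\int_0^t\frac{ds}{ru}\le C\mu.\tag{9}$$

*Proof.* The function $r$ is monotone on each side of $s_0$. Integrating $\dot p\ge\ell(r)$ once gives $r|\dot r|\ge\ell(r)|s-s_0|$, and integrating twice gives (8). In particular,

$$|s-s_0|\,q\le\frac{|\dot r|}{r\,\ell(r)^2}=\Big|\frac d{ds}\frac1{\ell(r)}\Big|,$$

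which proves the first bound in (9).

Where $r\le\sqrt b$ we have $\ell(r)\ge\ell(b)/2$. By (8), this region contributes to $\int q$ at most

$$\frac2{\ell(b)}\int_{\mathbb R}\frac{ds}{b^2+\ell(b)s^2/2}\le C\kappa.$$

Elsewhere $2r^2\ge b+(s-s_0)^2$, and the contribution is at most $Cb^{-1/2}\le C\kappa$.

Finally, $|L(s)|\le b\sqrt{3\ell(b)}+C|s-s_0|$, so $\int|L|q\le C$. Since $ru\le|p|+|L|$,

$$\frac1{ru}\le\frac{|\dot r|}{ru^2}+|L|q\le\frac{|\dot r|}r\Big(\frac1{2\ell(r)}+\frac C{\ell(r)^2}\Big)+|L|q.$$

Integrating on both sides of $s_0$ gives $\int ds/(ru)\le\ln\mu+C$. ∎

### 4.2. Amplification of errors

Consider an $A$-path and characteristics $X^\theta$ whose initial data are $C^1$ in $\theta$.

**Lemma 6.** *Fix $\theta$ for which $X^\theta$ is collision-free and near $\xi_j^\theta$ on $[0,t]$. Put $J=\partial_\theta(X^\theta-\xi_j^\theta)$ and*

$$
\begin{gathered}
\eta=|\dot J(0)|+\frac{|J(0)|}{r(0)}+|\zeta(0)|+|\dot\zeta(0)|,\\
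d=|J(0)|+|\zeta(0)|+t\eta+\int_0^t(t-s)\epsilon(s)\,ds,\qquad d'=\eta+\int_0^t\epsilon .
\end{gathered}
$$

*Then*

$$|J(t)|+|\zeta(t)|\le C\mu d\,\big(1+\kappa(t-s_0)\big),\tag{10}$$

$$|\dot J(t)|\le C\mu(d'+\kappa d)+C\,\frac{|J(t)|+|\zeta(t)|}{r(t)u(t)},\tag{11}$$

$$|\partial_\theta b|\le Cd\sqrt{\ell(b)}.\tag{12}$$

*Proof.* The variational equation is

$$\ddot J=\frac{\bar J}{\bar y^2}+\nabla E\,(J+\zeta_j)+g,\qquad|g|\le\epsilon+C(|J|+|\zeta|).$$

We remove both singular coefficients by changing the velocity variable. Let $S$ be the real-linear map $SJ=\bar J/(\bar y\bar w)$, whose norm is $1/(ru)$. By (7),

$$\Big|\frac{\bar J}{\bar y^2}+\dot SJ\Big|=\frac{|\dot w|}{ru^2}|J|\le2q|J|.$$

Take $M$ from (6), so that $|\nabla E-\dot M|\le C/r\le Cq$. Define

$$Q=\dot J+SJ-M(J+\zeta_j).$$

Then

$$\dot Q=\Big(\frac{\bar J}{\bar y^2}+\dot SJ\Big)+(\nabla E-\dot M)(J+\zeta_j)+(S-M)\dot J-M\dot\zeta_j+g.$$

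Put $P_1=|J|+|\zeta|$, $P_2=|Q|+|\dot\zeta|$ and $a=1/(ru)+A$. We have $|\dot J|\le|Q|+aP_1$ and $a^2\le Cq$. Hence

$$\dot P_1\le aP_1+P_2,\qquad\dot P_2\le aP_2+CqP_1+2\epsilon.\tag{13}$$

Let $n_i=P_i\exp(-\int_0^sa)$. Then $\dot n_1\le n_2$ and $\dot n_2\le Cqn_1+2\epsilon$, with $n_2(0)\le C\eta$. Thus

$$n_1(s)\le Cd+C\int_0^s(s-s')\,q(s')\,n_1(s')\,ds'.$$

For $s\le s_0$ we have $s-s'\le|s_0-s'|$. Gronwall's inequality and (9) give $n_1\le Cd$ on $[0,s_0]$.

Set $\Theta(s)=\int_0^sqn_1$. Using $s-s'\le(s-s_0)_++(s_0-s')_+$, we obtain on all of $[0,t]$

$$n_1(s)\le Cd+C(s-s_0)_+\Theta(s).$$

So $\dot\Theta\le Cdq+C|s-s_0|q\,\Theta$, and (9) gives $\Theta\le C\kappa d$. Therefore

$$n_1(t)\le Cd\big(1+\kappa(t-s_0)\big),\qquad n_2(t)\le C(d'+\kappa d).$$

Since $\exp\int_0^ta\le C\mu$, this proves (10) and (11).

The minimum defining $b$ is attained only at $s_0$. Hence $b$ is differentiable at $\theta$ and $|\partial_\theta b|\le|J(s_0)|$. Applying (10) on $[0,s_0]$ gives (12). ∎

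Characteristics with $b\ge r_0/2$ are simpler. Put $Z=\partial_\theta X^\theta$ and $Q=\dot Z-MZ$. Then $P_1=|Z|+|\zeta|$ and $P_2=|Q|+|\dot\zeta|$ satisfy (13) with $a$ and $q$ replaced by constants, which may depend on $r_0$. With $\eta_0=|Z(0)|+|\dot Z(0)|+|\zeta(0)|+|\dot\zeta(0)|$, this gives

$$|Z(t)|\le C\Big(\eta_0+\int_0^t(t-s)\epsilon\,ds\Big),\qquad|\dot Z(t)|\le C\Big(\eta_0+\int_0^t\epsilon\Big).\tag{14}$$

### 4.3. Few velocities lead to a close passage

**Lemma 7.** *Let $r_0=r_0(A,N)$ be small enough. For $s\in\{0,t\}$, let $b(s,x,v)$ be the value of $b$ for the characteristic on $[0,t]$ through $(x,v)$ at time $s$. Then, for every $x$ and $0<\beta<r_0/2$,*

$$\big|\{v:(x,v)\in\Sigma_A(s),\ b(s,x,v)\le\beta\}\big|\le C\,\frac{\beta\sqrt{\ell(\beta)}}{r(s,x)}.\tag{15}$$

*Proof.* By time reversal, take $s=0$. Put $r_*=r(0,x)$ and $\gamma=\beta\sqrt{3\ell(\beta)}$. The function $r\sqrt{\ell(r)}$ is strictly increasing on $(0,r_0]$, so $ru<\gamma$ whenever $r<\beta$.

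If $r_*>r_0$, the set is empty. If $r_*\le4\gamma$, then (4) suffices. So assume $4\gamma<r_*\le r_0$.

Fix $h\in[-A,A]$. This fixes the initial relative speed $u_*\ge1$, and we write $w(0)=u_*e^{i\phi}$. Since $dv=dh\,d\phi$, it suffices to show that the angles with $b\le\beta$ have measure at most $C\gamma/r_*$.

**Step 1: a stopped angular momentum.** Let $I$ be the arc of angles on which $p(0)\le-r_*u_*/2$. For $\phi\in I$, let $\tau(\phi)$ be the first time at which $p=-\gamma$, or $t$ if there is no such time.

On $[0,\tau]$ the distance $r$ decreases and $ru\ge\gamma$. So the characteristic is near and collision-free there. Since $\dot p\ge1$, the function $\tau$ is Lipschitz on $I$, and $|\tau'|\le|\partial_\phi p|/\dot p$ a.e., the right side being evaluated at time $\tau$. Define the Lipschitz function

$$\mathcal L(\phi)=L(\tau(\phi),\phi).$$

**Step 2: $\mathcal L$ is strictly monotone.** By (7) and (8), on $[0,\tau]$,

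$$\tau\le r_*,\qquad ru\le\sqrt3\,r_*u_*,\qquad\int_0^\tau u^2\le3\int_0^\tau\dot p\le3r_*u_*.\tag{16}$$

Let $J=\partial_\phi y$, so that $J(0)=0$ and $\dot J(0)=iw(0)$. Apply Lemma 6 to a constant path on $[0,s]$, where $s\le\tau$. The minimum of $r$ is at the endpoint $s$, and

$$d=su_*,\qquad d'=u_*,\qquad\mu\le Cu/u_*,\qquad\kappa\le C/(ru^3).$$

We obtain

$$|J|\le Csu\le Cr_*u,\qquad r|\dot J|\le C(ru+s)\le Cr_*u_*.\tag{17}$$

Now $\partial_\phi L(0)=p(0)$ and $\frac d{ds}\partial_\phi L=J\wedge G+y\wedge(\nabla G\,J)$. By (6), $\nabla G=\dot M+O(1/r)$. Therefore

$$\Big|\frac d{ds}\big(\partial_\phi L-y\wedge MJ\big)\Big|\le C\big(u|J|+r|\dot J|\big)\le Cr_*(u^2+u_*).$$

By (16) and (17), the integral of the right side and the boundary term $y\wedge MJ$ are both $O(r_*^2u_*)$. Moreover,

$$|\tau'|\le C\,\frac{u|J|+r|\dot J|}{u^2}\le Cr_*u_*,\qquad|\dot L|\le Cr_*.$$

Thus $\mathcal L'=p(0)+O(r_*^2u_*)$. For $r_0$ small enough,

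$$\mathcal L'\le-r_*u_*/4\quad\text{a.e. on }I.\tag{18}$$

**Step 3: close passages have small $\mathcal L$.** Let $\phi$ be any angle with $b\le\beta$, and let $s_1$ be the first time at which $r=\beta$. The characteristic is near. By convexity of $r^2$ and (8), we have $p\le0$ on $[0,s_1]$ and $s_1\le r_*$. Also $|p(s_1)|,|L(s_1)|\le\gamma$.

For small $r_0$, it follows that $|L(0)|\le\gamma+Cr_*^2\le r_*u_*/2$. Since $p(0)\le0$ and $p(0)^2+L(0)^2=r_*^2u_*^2$, this gives $\phi\in I$.

Since $-\gamma\le p(s_1)\le0$ and $\dot p\ge1$, we have $0\le s_1-\tau\le\gamma$. Hence $|\mathcal L(\phi)|\le C\gamma$. By (18), such angles have measure at most $C\gamma/(r_*u_*)$. ∎

Integrating (15) in $x$ gives

$$\big|\{z\in\Sigma_A(0):b\le\beta\}\big|\le C\beta\sqrt{\ell(\beta)}.\tag{19}$$

In particular, the flow is defined almost everywhere on $\Sigma_A(0)$. It is injective and preserves volume, since its vector field is $C^1$ in $(x,v)$ and divergence-free away from the charges.

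## 5. Comparing two backgrounds

An **$A$-density** for $\xi$ is a probability density bounded by $A$ and vanishing outside the set $\Sigma_A(0)$ associated with $\xi$. Write $\mathcal E[g]=K*\int g\,dv$. For an $A$-path on $[0,t]$, let $\Phi^\theta$ be the flow from time $0$ to time $t$. In this section $C,T_0,D_0$ depend only on $A,N$, and $t\le T_0$.

If the initial charges differ, we move the initial plasma with them. For $z=(x,v)$, let $j(z)$ be the least index of a nearest charge in $\xi^0(0)$, and put

$$\Psi^\theta(z)=z+\theta\big(\zeta_{j(z)}(0),\dot\zeta_{j(z)}(0)\big).$$

Suppose $g$ is an $A$-density for $\xi^0$ and $|\zeta(0)|+|\dot\zeta(0)|$ is small. Then $\Psi^\theta_\#g$ is an $A'$-density for $\xi^\theta$, with $A'=A'(A,N)$. Indeed, $\Psi^\theta$ consists of $N$ translations and preserves the energy relative to the charge $j(z)$. The nearest charge can change only where $r$ is bounded below, and there $(x,v)$ is bounded.

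The next estimate is the core of the proof.

**Proposition 8.** *Let $g$ be an $A$-density for $\xi^0$. Suppose that $0<D\le D_0$ and*

$$|\zeta(0)|+|\dot\zeta(0)|+\int_0^t(t-s)\epsilon(s)\,ds\le D.$$

*Then*

$$\big\|\mathcal E[\Phi^1_\#\Psi^1_\#g]-\mathcal E[\Phi^0_\#g]\big\|_\infty\le CD\,\ell(D)^2.$$

*Proof.* Let $X^\theta(s,z)$ be the characteristic of $(E^\theta,\xi^\theta)$ starting at $\Psi^\theta(z)$, and let $b^\theta(z)$ be its minimal distance to the charges. By Lemma 2, after enlarging $A'$, all these characteristics stay in $\Sigma_{A'}$, and their positions stay in a fixed ball $B$. We use Section 4 with $A'$ in place of $A$.

For $D_0$ small, a near characteristic is near the charge $j(z)$. Thus $J(0)=\dot J(0)=0$, and $d\le CD$ in Lemma 6. Set

$$\beta=C_1D\sqrt{\ell(D)},\qquad\mathcal G=\{z:\max(b^0(z),b^1(z))>2\beta\}.$$

Take $C_1\ge1$ large, and then $D_0$ so small that $2\beta<r_0/2$.

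By (12), $|\partial_\theta b^\theta|\le\beta/2$ whenever $\beta\le b^\theta\le2\beta$. The function $\theta\mapsto b^\theta$ is locally Lipschitz on the open set where it is positive, and $\{\theta:b^\theta\ge\beta\}$ is closed. A continuity argument from the appropriate endpoint gives

$$b^\theta(z)>\beta\qquad\text{for all }z\in\mathcal G,\ \theta\in[0,1].$$

**Particles outside $\mathcal G$.** These have $b^\theta\le2\beta$ at both $\theta=0$ and $\theta=1$. Put $\lambda=D\ell(D)$. By (4) and Lemma 7 at time $t$, their spatial density at either endpoint is at most

$$C\min(1,\lambda/r)\le\frac{C\lambda}{r+\lambda}.$$

Their field at any point $x$ is therefore bounded by

$$C\lambda\sum_j\int_B\frac{dx'}{|x-x'|\,(|x'-\xi_j^\theta(t)|+\lambda)}\le C\lambda\,\ell(\lambda)\le CD\,\ell(D)^2.$$

**Particles in $\mathcal G$.** Use (10) when $b<r_0/2$, noting that $\mu\le\ell(b)\le\ell(D)$ and that $t-s_0\le r(t)$ by (8). Otherwise use (14). This gives

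$$|\partial_\theta X^\theta(t,z)|\le CD\,\mathcal W,\qquad\mathcal W=\ell(D)+\mathbf 1_{\{b<r_0/2\}}\frac{r(t)}{b\sqrt{\ell(b)}}.$$

Regard $b$ and $\mathcal W$ as functions of the state $(x',v')$ at time $t$. For every $x'$ and $\theta$,

$$\int_{\{v':\,(x',v')\in\Sigma_{A'}(t),\ b>\beta\}}\mathcal W\,dv'\le C\,\ell(D).\tag{20}$$

Indeed, (4) handles the first term of $\mathcal W$ and the range $b>r_0/4$. By Lemma 7, each remaining dyadic range $\beta'/2<b\le\beta'$ contributes at most $C$ to the second term. There are at most $C\ell(D)$ such ranges.

The spatial densities are bounded, so by (2) replacing $K$ with $K_D$ changes each field by at most $CD$. Volume preservation and (20) give

$$
\begin{aligned}
\Big|\int_{\mathcal G}\big[K_D(x-X^1)-K_D(x-X^0)\big]g\,dz\Big|
&\le\int_0^1\!\!\int_{\mathcal G}|\nabla K_D(x-X^\theta)|\,|\partial_\theta X^\theta|\,g\,dz\,d\theta\\
&\le CD\,\ell(D)\int_B\frac{dx'}{|x-x'|^2+D^2}\\
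&\le CD\,\ell(D)^2 .
\end{aligned}
$$

Adding the contributions proves the proposition. ∎

For stability we also need a rougher estimate that allows arbitrary changes of the initial density.

**Proposition 9.** *Let $g^0,g^1$ be $A$-densities for $\xi^0,\xi^1$. Suppose that $\omega>0$ and*

$$W_1(g^0,g^1)+|\zeta(0)|+|\dot\zeta(0)|+\int_0^t\epsilon\le\omega.$$

*Then $W_1(\Phi^0_\#g^0,\Phi^1_\#g^1)\le C\omega^{1/15}$.*

*Proof.* The transported densities have bounded second moments, by Lemma 2 and (4). We may therefore assume that $\beta=\omega^{1/5}$ is small.

Take an optimal coupling of $g^0$ and $g^1$. Call a pair $(z,z')$ good if $|z-z'|\le\beta^4$ and the characteristic of $(E^0,\xi^0)$ from $z$ has $b>2\beta$. By Markov's inequality and (19), the other pairs have mass at most $C\beta\sqrt{\ell(\beta)}$. By Cauchy–Schwarz, their transport cost at time $t$ is at most $C\beta^{1/3}$.

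For a good pair, start $X^\theta$ at $(1-\theta)z+\theta z'$. The initial energy relative to the charge $j(z)$ varies by $O(\beta^3)$. So these points lie in $\Sigma_{A'}(0)$ for a fixed $A'$, and Section 4 applies.

As long as $b\ge\beta$, the quantities in Lemma 6 satisfy

$$d+d'\le C\beta^3,\qquad\mu\le\ell(\beta),\qquad\mu\kappa\le1/\beta.$$

By (12) and the continuity argument above, $b>\beta$ for all $\theta$. Now (10), (11) and (14) give $|\partial_\theta(X^\theta,\dot X^\theta)(t)|\le C\beta$. Good pairs thus cost at most $C\beta$. ∎

## 6. Proof of Theorem 1

Existence is Theorem A, and assertion 2 is Proposition 3. It remains to prove assertion 3, which implies uniqueness.

Since the states remain in $\mathcal D(H')$, it suffices to prove a Hölder estimate on an interval $[0,T_0]$ whose length depends only on $H',N$. Finitely many iterations then cover $[0,T]$. As $\delta$ is uniformly bounded, we may assume that $\delta(0)$ is small.

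Let $\delta_0>\delta(0)$ be small. Put $\zeta=\tilde\xi-\xi$ and

$$\epsilon_0(s)=\|E(s)-\tilde E(s)\|_\infty+|\ddot\zeta(s)|,\qquad D(t)=\delta_0^{1/45}+\int_0^t(t-s)\epsilon_0(s)\,ds.$$

Fix $t\le T_0$ such that $D=D(t)\le D_1$, where $D_1$ is a small constant. Then $|\zeta(s)|\le D$ for $s\le t$.

**Step 1: a path between the solutions.** For $0<\nu\le D$, define on $[0,t]$

$$\xi^\theta=\xi+\theta\zeta,\qquad E^\theta=(1-\theta)\,K_{\nu+\theta D}*\rho+\theta\,K_{\nu+(1-\theta)D}*\tilde\rho.$$

The charges $\xi^\theta$ are uniformly separated if $D_1$ is small. Let $r,\tilde r,r^\theta$ be the distances to the three configurations of charges. Then

$$r^\theta\le r+\theta D,\qquad r^\theta\le\tilde r+(1-\theta)D.$$

Lemma 4, applied to each solution, therefore gives (6) for $(E^\theta,\xi^\theta)$. So this is an $A$-path, with $A$ independent of $\nu$, $D$ and $t$. By (2), we may take $\epsilon=\epsilon_0+CD$.

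**Step 2: the difference of the fields.** Proposition 8, with $CD$ in place of $D$, gives

$$\big\|\mathcal E[\Phi^0_\#f_0]-\mathcal E[\Phi^1_\#\Psi^1_\#f_0]\big\|_\infty\le CD\,\ell(D)^2.$$

Moreover, $W_1(\Psi^1_\#f_0,\tilde f_0)\le\delta_0$. Apply Proposition 9, with a larger $A$, to the constant path $(E^1,\xi^1)$. Together with (3), it gives

$$\big\|\mathcal E[\Phi^1_\#\Psi^1_\#f_0]-\mathcal E[\Phi^1_\#\tilde f_0]\big\|_\infty\le C\delta_0^{1/45}\le CD.$$

The endpoint backgrounds are $(K_\nu*\rho,\xi)$ and $(K_\nu*\tilde\rho,\tilde\xi)$. As $\nu\to0$, their characteristics converge almost everywhere to those of the two solutions, as noted in the proof of Proposition 3. Thus $\Phi^0_\#f_0\to f(t)$ and $\Phi^1_\#\tilde f_0\to\tilde f(t)$ narrowly. The spatial densities are uniformly bounded, so by (2) the fields converge pointwise. We conclude that

$$\|E(t)-\tilde E(t)\|_\infty\le CD\,\ell(D)^2.$$

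The equations for the charges, their separation, and the log-Lipschitz bound on $E$ give

$$|\ddot\zeta(t)|\le N\|E(t)-\tilde E(t)\|_\infty+CD\,\ell(D).$$

Consequently, as long as $D\le D_1$,

$$D''=\epsilon_0\le CD\,\ell(D)^2,\qquad D(0)=\delta_0^{1/45},\qquad D'(0)=0.\tag{21}$$

**Step 3: integration.** Take $D_1\le e^{-2}$, so that $s\,\ell(s)^2$ is increasing on $(0,D_1]$. Multiplying (21) by $D'\ge0$ and integrating gives $D'\le CD\,\ell(D)$. Hence

$$D(t)\le D(0)^{\exp(-Ct)}.$$

For $\delta_0$ small, this keeps $D$ below $D_1$ on all of $[0,T_0]$. Using (21) again, we find $\alpha_1\in(0,1)$ such that $D+\epsilon_0\le C\delta_0^{\alpha_1}$ on $[0,T_0]$. In particular, $|\zeta|+|\dot\zeta|\le C\delta_0^{\alpha_1}$.

Finally, apply Proposition 9 to the path of Step 1 and the densities $f_0,\tilde f_0$. Letting $\nu\to0$ and using the lower semicontinuity of $W_1$, we obtain

$$W_1\big(f(t),\tilde f(t)\big)\le C\delta_0^{\alpha_1/15}.$$

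Let $\delta_0\downarrow\delta(0)$. Then $\delta(t)\le C\delta(0)^{\alpha_1/15}$ on $[0,T_0]$, including when $\delta(0)=0$. This completes the proof. ∎
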